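# The feedback capacity of continuous-time stationary Gaussian channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the feedback capacity of the continuous-time additive Gaussian channel for every stationary noise. Beyond white noise, it was previously known for ARMA(1,1) noise. For rational spectra of any order, our formula becomes a finite semidefinite program. For a class of spectra that includes fractional Brownian noise, it becomes one scalar equation. We also characterize when the feedback capacity exceeds the water-filling value, and obtain new closed forms in discrete time.

## 1. Introduction

### 1.1 The channel

Let $Z$ be a centered Gaussian process with continuous paths, stationary increments and $Z(0)=0$. The channel is
$$Y(t)=\int_0^tX(r)\,dr+Z(t).$$

A code of length $T$ has a message $M$, uniform on $N$ values and independent of $Z$. The input $X(t)$ is a causal function of $M$ and $Y|_{[0,t]}$ for which the channel equation has a unique strong solution. Thus $X$ is progressively measurable with respect to $(M,Z)$. The power constraint is $E\int_0^TX^2dt\le PT$, where $P>0$. The decoder sees $Y|_{[0,T]}$. The feedback capacity $C(P)$ is the supremum of the rates $T^{-1}\log N$ attainable with vanishing error probability as $T\to\infty$.

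Write $\mathbb C_+=\{\operatorname{Re}s>0\}$ and let $\hat f$ denote the Laplace transform. Let $\mathcal H^2$ be the Hardy space of $\mathbb C_+$, with $\|\Phi\|^2=\frac1{2\pi}\int|\Phi|^2$. Except in Section 7, unlabelled integrals are over $\omega\in\mathbb R$, with analytic functions evaluated at $i\omega$. We call $\Phi$ *real* if $\Phi(\bar s)=\overline{\Phi(s)}$.

The spectral measure $\sigma$ of the noise is defined by
$$E\Big|\int f\,dZ\Big|^2=\frac1{2\pi}\int|\hat f|^2d\sigma .$$
It is even, and $\int(1+\omega^2)^{-1}d\sigma<\infty$. Let $S$ be the density of its absolutely continuous part, so Brownian motion has $S=1$.

If $\int|\log S|/(1+\omega^2)<\infty$, let $H$ be the outer function on $\mathbb C_+$ that satisfies $|H(i\omega)|^2=S(\omega)$ and is positive on $(0,\infty)$. Then $H/(1+s)\in\mathcal H^2$. Otherwise put $H\equiv0$.

### 1.2 Previous results

For white noise, $C(P)=P/2$ [KZZ]. For colored noise, Hitsuda and Ihara [HI] and Ihara [I1, I2, I3] proved mutual information formulas, the optimality of Gaussian linear schemes on a finite horizon, the sharpness of the factor-two bound on the feedback gain, and a coding theorem. These results do not evaluate $C(P)$ from the spectrum.

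The best previous result is due to Su, Han and Shamai [SHS1]. For ARMA(1,1) noise, $H(s)=(s+z)/(s+\kappa)$, they showed that $C(P)$ is the positive root of
$$P(x+\kappa)^2=2x(x+z)^2$$
when $0\le z<\kappa$, and is $P/2$ otherwise. Their converse uses discrete-time approximations. They note that no explicit, computable formula was known earlier for any nontrivial stationary noise. I know of no later extension.

In discrete time, Kim [K] found a variational formula. A gap in its filter-only form [DØ] was closed by Fay and Sabag [FS] for rational spectra, and by Su, Xu and Han [SXH] under the Paley–Wiener condition. Convex programs for rational spectra are in [G, SKH]. The closed forms known to me are for ARMA(1,1) noise [K] and interleaved AR(1) noise [SHS2, SXH].

### 1.3 New results

Let $a=\{a_1,\dots,a_k\}\subset\mathbb C_+$ be a finite set closed under conjugation. Put
$$R(a)=\sum_j\operatorname{Re}a_j,\qquad \Pi(a)=y^*\Gamma^{-1}y,\qquad y_j=H(a_j),\quad \Gamma_{jl}=\frac1{a_j+\bar a_l},$$
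with $R(\emptyset)=\Pi(\emptyset)=0$. Let $\mathcal Q$ be the space of real rational functions that have no poles in $\operatorname{Re}s\ge0$ and are $O(s^{-2})$ at infinity.

**Theorem 1.** For every noise as above and every $P>0$,
$$C(P)=\sup\{R(a):\Pi(a)\le P\}=\sup\Big\{\frac1{2\pi}\int\log|1+Q|:\ Q\in\mathcal Q,\ \frac1{2\pi}\int|Q|^2S\le P\Big\}.\tag{1}$$
The value $+\infty$ is allowed. Every lower rate is achieved by a linear code with doubly exponentially small error probability. Every code with error probability $\varepsilon$ satisfies
$$(1-\varepsilon)\log N\le T\,C(P)+\log2 .\tag{2}$$

A rational $S$ is necessarily bounded. If $S(\infty)=0$, the capacity is infinite (Section 4, Step 1). Otherwise we rescale so that $S(\infty)=1$.

**Theorem 2.** Suppose $H(s)=1+\ell^\top(sI-F)^{-1}g$, where $F$ is a real $n\times n$ Hurwitz matrix and $g,\ell\in\mathbb R^n$. Then $C(P)$ is the supremum of $r/2$ over $r\in\mathbb R$, $\gamma\in\mathbb R^n$ and symmetric $\Sigma$ such that
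$$\begin{pmatrix}r&\gamma^\top\\ \gamma&\Sigma\end{pmatrix}\succeq0,\qquad r+2\ell^\top\gamma+\ell^\top\Sigma\ell\le P,\qquad F\Sigma+\Sigma F^\top+g\gamma^\top+\gamma g^\top\succeq\gamma\gamma^\top .\tag{3}$$
Sets $a$ with at most $n+2$ points suffice in (1).

By a Schur complement, (3) defines a semidefinite program.

**Theorem 3.** Suppose $S\not\equiv0$ and
$$S(\omega)=\nu_0+\int_{(0,\infty)}\frac{\omega^2}{\omega^2+t}\,d\nu(t),$$
where $\nu_0\ge0$ and $\nu$ is a positive measure. Then $C(P)$ is the unique positive root $x$ of
$$2x\,H(x)^2=P .$$

This class is closed under adding independent noises. It contains every spectrum $\prod_j(\omega^2+z_j^2)/(\omega^2+\kappa_j^2)$ with $0\le z_1<\kappa_1<z_2<\dots<\kappa_n$. The case $n=1$ gives the cubic of [SHS1].

The class also contains fractional Brownian motion with Hurst index $\alpha\le\frac12$. Here $EZ(t)^2=t^{2\alpha}$ and $S(\omega)=\Gamma(2\alpha+1)\sin(\pi\alpha)|\omega|^{1-2\alpha}$, so
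$$C(P)=\Big(\frac{P}{2\,\Gamma(2\alpha+1)\sin\pi\alpha}\Big)^{1/(2-2\alpha)} .$$

Next, let
$$w(P)=\sup\Big\{\frac1{4\pi}\int\log(1+V):\ V\ge0,\ \frac1{2\pi}\int VS\le P\Big\}$$
be the water-filling value, the classical expression for capacity without feedback. Let $S_*$ be the supremum of those $A\ge0$ for which $\{S<A\}$ has finite Lebesgue measure.

**Theorem 4.** Suppose $w(P)<\infty$. If $S\ge S_*$ a.e., then $C(P)=w(P)=P/(2S_*)$. Otherwise $C(P)>w(P)$.

Theorem 5, in Section 7, is a discrete-time counterpart of Theorem 3.

### 1.4 Method

Steps 2 and 3 of our converse parallel part of the approach of Inoue and Nakano [IN] to long-term investment under noise with memory. They pass to innovations, so that memory becomes a drift. They then use a Cameron–Martin change of measure with a linear drift, and read the long-run value from a stationary Riccati equation. Their noise is itself of ARMA(1,1) type, with $H=(s+q)/(s+p+q)$.

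Here a change of measure bounds the decoding probability of every feedback code, with no time discretization. A Riccati equation also appears in the proof of Theorem 2, and spectral factorization replaces it for general spectra.

Several other ingredients have precedents. The code is of Schalkwijk–Kailath type [SK, E, K]. Quadratic forms like $\Pi$ give the least power for linear stabilization over colored channels [RBM]. Approximating a Schur function by Blaschke products is used in discrete time in [SXH]. In our setting the rate is a boundary derivative at infinity, which the approximation must preserve.

Throughout, write $c(P)=\sup\{R(a):\Pi(a)\le P\}$. Since $1/(s+\bar a)$ is the reproducing kernel of $\mathcal H^2$,
$$\Pi(a)=\min\{\|\Phi\|^2:\ \Phi\in\mathcal H^2,\ \Phi=H\text{ on }a\},\tag{4}$$
and the minimizer is real.

## 2. Achievability

We use the Szegő–Kolmogorov–Krein theorem [Si, Ch. 2]. Let $m$ be a finite measure on the unit circle, with singular part $m_s$.

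- If its density is $|f|^2$ with $f$ outer, then the pairs $(pf,p)$, with $p$ a polynomial, are dense in $\mathcal H^2(\mathbb D)\oplus L^2(m_s)$.
- If the logarithm of its density is not integrable, then $\inf\{\int|p|^2dm:p(z_0)=1\}=0$ for each $|z_0|<1$.

We apply this to functions $Q(s)=p\big(\frac{s-1}{s+1}\big)(1+s)^{-2}$. Since $\sigma$ is even, we may take $p$ real, and then $Q\in\mathcal Q$.

Suppose $H\not\equiv0$ and $\Pi(a)<P$. Let $\Phi$ be the minimizer in (4). We obtain $Q_n$ with $Q_nH\to-\Phi$ in $\mathcal H^2$ and $Q_n\to0$ in $L^2$ of the singular part of $\sigma$. Hence $Q_n(a_j)\to-1$. Adding a small interpolating polynomial to $p_n$ gives $Q\in\mathcal Q$ with
$$Q=-1\text{ on }a,\qquad \frac1{2\pi}\int|Q|^2d\sigma<P.\tag{5}$$
If $H\equiv0$, the second statement gives (5) for $a=\{x\}$ and any $x>0$.

**Lemma 1.** If (5) holds, every rate below $R(a)$ is achievable with doubly exponentially small error probability.

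*Proof.* If $f$ and $f'$ decay exponentially, then $|\int_0^tf(v)e^{-i\omega v}dv|\le \mathrm{const}/(1+|\omega|)$ uniformly in $t$. By dominated convergence,
$$E\Big|\int_0^tf(t-r)\,dZ(r)\Big|^2\ \text{ is bounded and tends to }\ \frac1{2\pi}\int|\hat f|^2d\sigma .\tag{6}$$

Write $Q=\hat q$, and send
$$X(t)=x_M(t)+\int_0^tq(t-r)\,dZ(r),$$
where the signals $x_M$ are supported in $[0,1]$ and have uniformly bounded energy. This is a feedback code: it is equivalent to the Volterra equation $X+q*X=x_M+q*dY$. By (5) and (6), it meets the power constraint for large $T$.

Put $\psi_j(t)=\int_0^\infty q(t+v)e^{-a_jv}dv$. Since $Q(a_j)=-1$, Fubini's theorem gives, for $T\ge1$,
$$\int_0^Te^{-a_jt}dY(t)=\hat x_M(a_j)-e^{-a_jT}\int_0^T\psi_j(T-r)\,dZ(r).$$
The last integral is Gaussian, with variance bounded in $T$ by (6).

The map $x\mapsto(\hat x(a_j))_j$ takes real $L^2[0,1]$ onto the conjugation-symmetric vectors. These have $k$ real coordinates: one for each real $a_j$, and two for each conjugate pair. Fix a linear right inverse and a small $\delta>0$.

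Let each coordinate belonging to $a_j$ range over a grid in $[0,1]$ of spacing $e^{-(\operatorname{Re}a_j-\delta)T}$. This gives at least $e^{(R(a)-k\delta)T}$ signals of bounded energy. Rounding to the grid fails with probability at most $2k\exp(-\mathrm{const}\cdot e^{2\delta T})$. ∎

We also record Bode's formula. For $Q\in\mathcal Q$, write $1+Q=\prod_j(s-z_j)/(s-p_j)$. Then $\sum z_j=\sum p_j$, so
$$\frac1{2\pi}\int\log|1+Q|=\frac12\sum_j\big(|\operatorname{Re}z_j|-|\operatorname{Re}p_j|\big)=\sum_{z_j\in\mathbb C_+}\operatorname{Re}z_j .\tag{7}$$

If $H\equiv0$, all three quantities in (1) are therefore infinite, and Theorem 1 holds. From now on, $H\not\equiv0$.

## 3. A spectral lemma

Call $(Q,V)$ *admissible* if, for some constant $K$:

- $Q$ is analytic in $\mathbb C_+$ and real, with $|Q(s)|\le K|1+s|^{-2}$;
- $V$ is even and measurable, with $0\le V\le K(1+\omega^2)^{-2}$.

Put
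$$D=|1+Q|^2+V,\qquad \rho(Q,V)=\frac1{4\pi}\int\log D,\qquad p(Q,V)=\frac1{2\pi}\int(|Q|^2+V)S .$$

**Lemma 2.** Let $(Q,V)$ be admissible, with $p(Q,V)<P$.

(a) We have $\rho(Q,V)\le c(P)$.

(b) There is a bounded real $\Phi\in\mathcal H^2$ such that
$$\frac1{4\pi}\int\Big(|(1-\Phi)Q-\Phi|^2+|1-\Phi|^2V\Big)\le c(P).$$

*Proof.* Adding $\delta(1+\omega^2)^{-2}$ to $V$ increases both left sides, and preserves $p<P$ if $\delta$ is small. So we may assume that $D$ is bounded above and away from zero. Also $\log D=O(\omega^{-2})$. Define
$$U(s)=\exp\Big(\frac1{2\pi}\int\frac{\log D(\omega)}{s-i\omega}\,d\omega\Big),\qquad\theta=\frac{1+Q}{U}.$$

The function $U$ is real and outer, $|U|^2=D$ on the axis, and $U^{\pm1}$ are bounded. Since $\log D\in L^2$, we have $\log U\in\mathcal H^2$, and hence $U^{\pm1}-1\in\mathcal H^2$. The function $\theta$ is real, $|\theta|\le1$, and $1-|\theta|^2=V/D$ on the axis.

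As $x\to+\infty$, we have $x\log U(x)\to2\rho$ and $xQ(x)\to0$. Therefore
$$x(1-\theta(x))\to2\rho .\tag{8}$$

*Part (a) implies part (b).* Take $\Phi=1-1/U$. The integrand in (b) is
$$|\theta-1|^2+1-|\theta|^2=2(1-\operatorname{Re}\theta).$$
The Poisson formula gives
$$x(1-\theta(x))=\frac1\pi\int\frac{x^2}{x^2+\omega^2}(1-\operatorname{Re}\theta).$$
By monotone convergence and (8), the left side of (b) equals $\rho$.

*Proof of (a).* Take $L$ so large that $|Q(s)|\le\frac12$ for $|s|\ge L$. Replacing $V$ by $V1_{[-L,L]}$ keeps $D$ bounded away from zero and does not increase $p$. The change in $\rho$ tends to zero as $L\to\infty$. So assume $V=0$ outside $[-L,L]$, and define $U,\theta$ for this $V$.

On $\mathbb C_+\cap\{|s|>L\}$, the function $\theta$ is bounded above and away from zero. Its boundary values on the axis have modulus one there. By reflection it extends to a bounded analytic function on $\{|s|>L\}$. It is thus analytic at infinity, with $\theta(\infty)=1$.

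Consequently $m=(1-\theta)/(1+\theta)$ has nonnegative real part in $\mathbb C_+$, vanishes at infinity, and is imaginary on the axis near infinity. Herglotz's theorem gives
$$m(s)=\int\frac{d\mu(v)}{s-iv}$$
for an even positive measure $\mu$ of compact support. Enlarge $L$ so that $[-L,L]$ contains this support. By (8), $\mu$ has mass $\rho$. We may assume $\rho>0$.

Choose even, finitely supported positive measures $\mu_n$ on $[-L,L]$, each of mass exactly $\rho$, converging weakly to $\mu$. Let $m_n$ be their transforms, and put $\theta_n=(1-m_n)/(1+m_n)$. Each $\theta_n$ is a real rational inner function equal to $1$ at infinity, so
$$\theta_n(s)=\prod_j\frac{s-a_j}{s+\bar a_j}.$$
Comparing coefficients of $1/s$ at infinity gives $\sum_j\operatorname{Re}a_j=\rho$.

We claim that
$$\frac1{2\pi}\int S\,|1-\theta_nU|^2\to p(Q,V).\tag{9}$$

For $|\omega|\ge2L$ we have $\theta_n\to\theta$ pointwise, and both $|1-\theta_n|$ and $|1-\theta|$ are at most $4\rho/|\omega|$. Since $\theta U-1=Q$, the integrand is dominated by $\mathrm{const}\cdot S/\omega^2$. It tends to $S|Q|^2=S(|Q|^2+V)$.

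For $|\omega|\le2L$, write
$$|1-\theta_nU|^2=1+D-2\operatorname{Re}(\theta_nU).$$
Bounded pointwise convergence in $\mathbb C_+$ implies weak-$*$ convergence of the boundary values, and $SU$ is locally integrable. So this part of the integral tends to the integral of
$$S\big(1+D-2\operatorname{Re}(1+Q)\big)=S(|Q|^2+V).$$
This proves (9).

Fix $n$ for which the left side of (9) is below $P$. If $\theta_n$ has multiple zeros, separate them slightly, preserving conjugation symmetry. On the axis this changes $\theta_n$ by at most $\delta/(1+|\omega|)$, with $\delta$ arbitrarily small. So the integral stays below $P$.

The function $H(1-\theta_nU)$ is in the Smirnov class and has square integrable boundary values. Hence it lies in $\mathcal H^2$. It equals $H$ on the zero set $a$ of $\theta_n$. By (4), $\Pi(a)<P$, while $R(a)$ is arbitrarily close to $\rho$. ∎

## 4. The converse

Fix a code with power $P$, length $T$, $N$ messages and error probability $\varepsilon$. Fix $P'>P$. We prove
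$$(1-\varepsilon)\log N\le T\,c(P')+\log2.\tag{10}$$
We may assume $c(P')<\infty$. Extend $X$ by zero after time $T$. For a process $v$, write $\|v\|_T^2=E\int_0^Tv^2dt$.

### Step 1. The function $1/H$ is bounded on $\operatorname{Re}s\ge1$

Suppose $\inf_\omega|H(1+i\omega)|=0$. Since $H$ is real and has no zeros, $H(1\pm i\omega_n)\to0$ along a sequence $\omega_n\to\infty$.

For any $k$, choose $k$ such pairs, far out and far apart. The resulting set $a$ has $\Gamma\succeq I/4$. Thus $\Pi(a)\le4\sum_j|H(a_j)|^2\le P'$, while $R(a)=2k$. This contradicts $c(P')<\infty$.

So $|H|$ is bounded below on the line $\operatorname{Re}s=1$. Because $H$ is outer, $\log|H|$ to the right of this line is the Poisson integral of its values on the line. The claim follows.

### Step 2. Innovations

Let $h\in L^2_{\rm loc}[0,\infty)$ have Laplace transform $H(s)/s$. The moving-average representation realizes the noise as
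$$Z(t)=Z_0(t)+\int_0^th(t-r)\,dW(r),\qquad t\ge0 .$$
Here $W$ is a Brownian motion. The process $Z_0$ collects the innovations before time zero and the singular part of the spectrum. The objects $M$, $Z_0$ and $W$ are independent.

Let $\mathcal F_t$ be the augmented filtration generated by $M$, all of $Z_0$, and $W|_{[0,t]}$. The input $X$ is progressively measurable for it.

Define $u$ by $\hat u=\hat X/H$ on $\operatorname{Re}s>1$. By Step 1, the map $X\mapsto u$ is causal and bounded on $L^2[0,T]$. So $u$ has a progressively measurable version, and $\|u\|_T<\infty$. Since $h*u=\int_0^\cdot X$,
$$Y(t)=Z_0(t)+\int_0^th(t-r)\,d\eta(r),\qquad \eta(t):=W(t)+\int_0^tu\,dr .$$
The decoder's output is therefore a.s. a function of $Z_0$ and $\eta|_{[0,T]}$.

### Step 3. A Cameron–Martin bound

Let $K$ be a Volterra operator with deterministic kernel $k\in L^2([0,T]^2)$. Write $(Kd\eta)(t)=\int_0^tk(t,r)\,d\eta(r)$. We claim that
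$$(1-\varepsilon)\log N\le\tfrac12\|u-Kd\eta\|_T^2+\log2 .\tag{11}$$
This is a one-sided form of the information–estimation identity of [KZZ]. We prove it directly.

Put $\varphi=Kd\eta$, $e=u-\varphi$ and $\beta=\eta-\int_0^\cdot\varphi=W+\int_0^\cdot e$. Then $(I-K)\varphi=Kd\beta$. A Hilbert–Schmidt Volterra operator is quasinilpotent, so $I-K$ is invertible. Hence $\eta$ is a function of $\beta$, and the decoder's output is a.s. $d(Z_0,\beta)$ for some measurable $d$.

Let $\mathcal A$ be the event of correct decoding, and set
$$\Lambda_t=\exp\Big(-\int_0^te\,dW-\frac12\int_0^te^2dr\Big),\qquad \tau_j=T\wedge\inf\Big\{t:\int_0^te^2dr\ge j\Big\}.$$

Consider the probability measure with density $\Lambda_{\tau_j}$. By Girsanov's theorem, $\beta_j=W+\int_0^{\cdot\wedge\tau_j}e$ is an $\mathcal F_t$-Brownian motion under it. So $\beta_j$ is independent of $(M,Z_0)$, whose law is unchanged. Under this measure, $d(Z_0,\beta_j)=M$ has probability $1/N$.

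On $\{\int_0^Te^2dt<j\}$ we have $\beta_j=\beta$ and $\Lambda_{\tau_j}=\Lambda_T$. Letting $j\to\infty$ gives $E[\Lambda_T1_{\mathcal A}]\le1/N$. Also $E\Lambda_T\le1$. Jensen's inequality now gives
$$-\tfrac12\|e\|_T^2+(1-\varepsilon)\log(1+N)=E\log\big[\Lambda_T(1+N1_{\mathcal A})\big]\le\log2 ,$$
which proves (11).

### Step 4. A code defines admissible pairs

Let $G_n$ be the outer function, positive on $(0,\infty)$, with boundary modulus $\min\{S^{-1/2},\,n/(1+\omega^2)\}$. Then
$$|G_n(s)|\le n|1+s|^{-2},\qquad |G_nH|\le1,\qquad G_nH\to1\ \text{ pointwise in }\mathbb C_+ .$$
Define $u_n$ by $\hat u_n=G_n\hat X=(G_nH)\hat u$, and put $\eta_n=W+\int_0^\cdot u_n$. Plancherel's theorem on $\operatorname{Re}s=1$ and dominated convergence give $\|u_n-u\|_T\to0$.

Project $X(t)$ orthogonally onto the space of Wiener integrals $\{\int_0^Tf\,dW:f\in L^2[0,T]\}$. Since $X$ is adapted, the projection has the form $\int_0^t\xi(t,r)\,dW(r)$, with $\xi\in L^2([0,T]^2)$. Define
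$$Q_0(s)=\frac1T\iint_{0<r<t<T}e^{-s(t-r)}\xi(t,r)\,dr\,dt,\qquad \Psi(\omega)=\frac1TE|\hat X(i\omega)|^2 .$$
The function $Q_0$ is real, analytic and bounded in $\mathbb C_+$. The function $\Psi$ is even and bounded, and $\frac1{2\pi}\int\Psi\le P$.

Put $\hat W(\omega)=\int_0^Te^{-i\omega t}dW(t)$. Then
$$E|\hat W|^2=T,\qquad E\big[\hat X\,\overline{\hat W}\big]=TQ_0 .$$
By Cauchy–Schwarz, $|Q_0|^2\le\Psi$. Hence
$$Q=G_nQ_0,\qquad V=|G_n|^2(\Psi-|Q_0|^2)$$
is an admissible pair, with $p(Q,V)\le P<P'$.

Let $\Phi_n=\hat f_n$ be given by Lemma 2(b) at power $P'$. Let $K_n$ be the Volterra operator with kernel $k_n(t,r)=f_n(t-r)$. On $[0,T]$, the process $u_n-K_nd\eta_n$ agrees with
$$u_n(t)-(f_n*u_n)(t)-\int_0^{t\wedge T}f_n(t-r)\,dW(r),\qquad t\ge0 .$$
The latter has Fourier transform $(1-\Phi_n)G_n\hat X-\Phi_n\hat W$. Its mean square at frequency $\omega$ is
$$T\big(|(1-\Phi_n)Q-\Phi_n|^2+|1-\Phi_n|^2V\big).$$
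By Plancherel's theorem and Lemma 2(b),
$$\tfrac12\|u_n-K_nd\eta_n\|_T^2\le T\,c(P').\tag{12}$$

### Step 5. Removing the smoothing

We first show that the kernels $k_n$ are bounded in $L^2([0,T]^2)$. The projection of $u(t)$ onto the Wiener integrals defines a Hilbert–Schmidt Volterra operator $B$, just as $X$ defined $\xi$. For deterministic $f\in L^2[0,T]$, the projection of $\int_0^Tf\,d\eta$ is $\int_0^T(f+B^*f)\,dW$.

Since $I+B^*$ is invertible, there is $\kappa>0$ such that
$$\Big\|\int_0^Tf\,d\eta\Big\|_{L^2(\Omega)}\ge\kappa\|f\|_{L^2}\quad\text{for all }f .$$
Once $\|u_n-u\|_T\le\kappa/2$, the same inequality holds for $\eta_n$ with constant $\kappa/2$. Apply it to $f=k_n(t,\cdot)$, square, and integrate over $t$. With (12) this gives
$$\tfrac\kappa2\|k_n\|_{L^2}\le\|K_nd\eta_n\|_T\le\|u_n\|_T+\sqrt{2Tc(P')} .$$
So $\|k_n\|_{L^2}$ is bounded. Therefore
$$\|u-K_nd\eta\|_T\le\|u_n-K_nd\eta_n\|_T+(1+\|k_n\|_{L^2})\|u-u_n\|_T\le\sqrt{2Tc(P')}+o(1).$$
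Together with (11), this proves (10).

### Proof of Theorem 1

Section 2 and (10) give $c(P_1)\le C(P)\le c(P_2)$ whenever $P_1<P<P_2$. Transmitting during only a fraction $t$ of the time shows that
$$C(tP)\ge t\,C(P),\qquad 0<t<1.\tag{13}$$
Hence
$$t\,c(P)\le t\,C(P/t)\le C(P)\le C(tP)/t\le c(P)/t .$$
Letting $t\uparrow1$ gives $C=c$. By (13) and monotonicity, $C$ is continuous or identically infinite. So (10) gives (2), and Lemma 1 achieves every rate below $C(P)$.

The last supremum in (1) is at least $C(P)$ by (5), (7) and continuity. It is at most $C(P)$ by Lemma 2(a) with $V=0$ and continuity. ∎

## 5. Proofs of Theorems 2 and 3

Call $(A,b)$ a *pair* if $A$ is a real square matrix, $b$ is a real vector, and $A+A^\top=bb^\top$. Equivalently, $A=J+\frac12bb^\top$ with $J$ skew-symmetric. The eigenvalues of $A$ lie in $\operatorname{Re}s\ge0$. Call the pair *regular* if they are simple and lie in $\mathbb C_+$.

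**Lemma 3.** A regular pair with spectrum $a$ satisfies
$$R(a)=|b|^2/2,\qquad \Pi(a)=|H(A)b|^2 .$$
Every nonempty set $a$ arises in this way. In each dimension, regular pairs are dense among pairs.

*Proof.* The first identity follows by taking traces. Let $w_j$ be left eigenvectors, so that $w_jA=a_jw_j$. Then
$$(a_j+\bar a_l)\,w_jw_l^*=(w_jb)\overline{(w_lb)} .\tag{14}$$
So $w_jb\ne0$, and we normalize $w_jb=1$. The matrix $L$ with rows $w_j$ satisfies $LL^*=\Gamma$ and $LH(A)b=y$. This gives the second identity.

Given $a$, choose a real matrix $A_0$ with simple spectrum $a$, and a real cyclic vector $b_0$. The solution of $A_0\Sigma_0+\Sigma_0A_0^\top=b_0b_0^\top$ is positive definite. Take $A=\Sigma_0^{-1/2}A_0\Sigma_0^{1/2}$ and $b=\Sigma_0^{-1/2}b_0$.

Finally, the condition that $A$ has simple spectrum and $b$ is cyclic is the nonvanishing of a nonzero polynomial in $(J,b)$. By (14), this condition implies regularity. ∎

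### Proof of Theorem 2

Given a pair, the spectra of $A$ and $F$ are disjoint. The unique solution of
$$A\Xi-\Xi F^\top=bg^\top\tag{15}$$
is $\Xi=\int_0^\infty e^{-At}bg^\top e^{F^\top t}dt$. Hence $H(A)b=b+\Xi\ell$.

Put $r=|b|^2$, $\gamma=\Xi^\top b$ and $\Sigma=\Xi^\top\Xi$. The first matrix in (3) is a Gram matrix, and the middle expression is $|H(A)b|^2$. Multiplying (15) by $\Xi^\top$ and adding the transpose gives the Riccati equation
$$F\Sigma+\Sigma F^\top+g\gamma^\top+\gamma g^\top=\gamma\gamma^\top.\tag{16}$$
By Lemma 3 and Theorem 1, $C(P)$ is at most the value of the program.

Conversely, let $(r,\gamma,\Sigma)$ satisfy (3), with slack $N_0\succeq0$ in the last constraint. We first remove the slack, as is done in discrete time in [SKH, FS].

For $\Delta\succeq0$, replace the triple by
$$(r+\ell^\top\Delta\ell,\ \gamma-\Delta\ell,\ \Sigma+\Delta).$$
This preserves the first two constraints and does not decrease $r$. The slack becomes
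$$N_0+F_1\Delta+\Delta F_1^\top-\Delta\ell\ell^\top\Delta,\qquad F_1=F+(\gamma-g)\ell^\top .$$
Setting it to zero gives the algebraic Riccati equation of Kalman filtering. That equation has a solution $\Delta\succeq0$ whenever $N_0\succeq0$ and $(F_1,\ell^\top)$ is detectable [KSH, App. E]. Detectability holds because $F$ is Hurwitz. So we may assume (16).

Choose a vector $b_0$ and a matrix $\Xi$ with $|b_0|^2=r$, $\Xi^\top b_0=\gamma$ and $\Xi^\top\Xi=\Sigma$. Let $\mathcal E$ be the range of $\Xi$. Write $b_0=b_1+b_2$ with $b_1\in\mathcal E$ and $b_2\perp\mathcal E$, and put
$$\Theta=\Xi F^\top+b_1(g-\gamma/2)^\top .$$

By (16), $\Xi^\top\Theta$ is skew-symmetric. If $\Xi z=0$, it follows that $\Xi^\top\Theta z=0$. Since $\Theta z\in\mathcal E$, this forces $\Theta z=0$. Thus $J_1\Xi=\Theta$ defines a skew-symmetric operator $J_1$ on $\mathcal E$. With $A_1=J_1+\frac12b_1b_1^\top$, the pair $(A_1,b_1)$ satisfies (15). So $H(A_1)b_1=b_1+\Xi\ell$.

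We place the remaining component $b_2$ at high frequency. On $\mathcal E\oplus\mathbb R^2$, put
$$b=(b_1,|b_2|,0),\qquad A_\omega=\Big[J_1\oplus\begin{pmatrix}0&\omega\\-\omega&0\end{pmatrix}\Big]+\tfrac12bb^\top .$$
For $\operatorname{Re}z>0$, block inversion gives $(A_\omega+z)^{-1}\to(A_1+z)^{-1}\oplus0$ as $\omega\to\infty$. By partial fractions, $H(A_\omega)\to H(A_1)\oplus I$. Therefore
$$|b|^2=r,\qquad |H(A_\omega)b|^2\to|b_1+\Xi\ell|^2+|b_2|^2=r+2\ell^\top\gamma+\ell^\top\Sigma\ell\le P .$$
The density in Lemma 3 and the continuity of $C$ give $r/2\le C(P)$.

The pairs used have dimension at most $n+2$. Applying the construction at powers slightly below $P$ proves the last assertion. ∎

### Proof of Theorem 3

The hypothesis says that $S(\omega)=\psi(\omega^2)$ for a complete Bernstein function $\psi$. By [SSV, Thm 6.10], the nonzero complete Bernstein functions are exactly those of the form
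$$\log\psi(x)=\mathrm{const}+\int_0^\infty\Big(\frac1{1+t}-\frac1{x+t}\Big)\chi(t)\,dt,\qquad0\le\chi\le1 .$$

Substitute $x=\omega^2$ and $t=v^2$, and use $2v/(\omega^2+v^2)=2\operatorname{Re}(i\omega+v)^{-1}$. This gives $S=|H_1(i\omega)|^2$, where $H_1$ is a complete Bernstein function with density $\chi(v^2)$. Such a function has positive real part in $\mathbb C_+$, so it is outer. Thus $H=H_1$, and
$$H(s)=\lambda_0+\int_{(0,\infty)}\frac s{s+t}\,d\lambda(t)$$
for some $\lambda_0\ge0$ and positive measure $\lambda$. There is no linear term because $H/(1+s)\in\mathcal H^2$.

Let $(A,b)$ be a regular pair with spectrum $a$, and put $R=|b|^2/2$. For $t>0$, put $v=(A+t)^{-1}b$ and $m=b^\top v$. Then
$$m=v^\top(A+t)v=\frac{m^2}2+t|v|^2\ge\frac{m^2}2+\frac{t\,m^2}{2R},$$
so $m\le2R/(R+t)$. Hence
$$b^\top A(A+t)^{-1}b=2R-tm\ge2R\cdot\frac R{R+t}.$$

Integrating gives $b^\top H(A)b\ge2R\,H(R)$. By Cauchy–Schwarz and Lemma 3, $\Pi(a)\ge2R\,H(R)^2$. Equality holds for $a=\{R\}$. The function $2R\,H(R)^2$ increases continuously from $0$ to $\infty$, so Theorem 1 completes the proof. ∎

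## 6. Proof of Theorem 4

By symmetrization and monotone convergence, we may restrict the supremum defining $w$ to even, bounded, compactly supported $V$. Lemma 2(a) with $Q=0$ and the continuity of $C$ then give $C\ge w$.

For $A>S_*$, spreading $V$ thinly over a large subset of $\{S<A\}$ gives $w(P)\ge P/(2A)$. Thus $w(P)\ge P/(2S_*)$, and in particular $S_*>0$.

Suppose $S\ge S_*$ a.e. Every $Q\in\mathcal Q$ has $\int\operatorname{Re}Q=0$, so $\int\log|1+Q|^2\le\int|Q|^2$. By (1), $C(P)\le P/(2S_*)$. This proves the first case.

Now suppose $S<S_*$ on a set of positive measure. Spending a little power there and spreading the rest as above shows that
$$w(P)>P/(2S_*).\tag{17}$$
Assume for contradiction that $C(P)=w(P)$, and let $V_j$ be a maximizing sequence for $w(P)$.

Fix $Q\in\mathcal Q$. For small real $t$, uniformly in $j$,
$$\rho(tQ,V_j)=\rho(0,V_j)+\frac t{2\pi}\int\frac{\operatorname{Re}Q}{1+V_j}+O(t^2).$$
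By Lemma 2(a) and (13), the left side is at most $C(P+O(t^2))\le C(P)+O(t^2)$. Let $j\to\infty$, and then let $t\to0$ from each side. This gives $\int\operatorname{Re}Q/(1+V_j)\to0$.

Put $\chi_j=V_j/(1+V_j)$. Since $\int\operatorname{Re}Q=0$, we have $\int\chi_j\operatorname{Re}Q\to0$. The $\chi_j$ are bounded in $L^2$, because $\chi_j^2\le\log(1+V_j)$. The functions $\operatorname{Re}Q$ are dense among even real $L^2$ functions, because $\mathcal Q$ is dense among the real functions of $\mathcal H^2$. So $\chi_j\to0$ weakly in $L^2$.

Fix $0<A<S_*$. The set $\mathcal S=\{S<A\}$ has finite measure, so $V_j\to0$ in measure on it. Moreover,
$$\log(1+V_j)\le\log(1+V_jS)+\log(1+1/S).$$
The first term on the right is bounded in $L^2$, since $\log^2(1+x)\le x$. The second is integrable on $\mathcal S$: test $w(P)<\infty$ with $V=\delta1_{\mathcal S}/S$. Uniform integrability gives $\int_{\mathcal S}\log(1+V_j)\to0$.

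Off $\mathcal S$ we have $\log(1+V_j)\le V_jS/A$. Hence $w(P)\le P/(2A)$. Letting $A\uparrow S_*$ contradicts (17). ∎

## 7. A closed form in discrete time

Consider the channel $Y_i=X_i+Z_i$ with stationary Gaussian noise of spectral density $|H|^2$. Now $H(z)=\sum_{k\ge0}h_kz^k$ is an outer function in the Hardy space of the unit disc, with $h_0>0$. Integrals and inner products use normalized measure on the circle.

We use Kim's formula [K, Thm 3.2], in the form stated in [SXH]. It is unaffected by the gap found in [DØ]:
$$C(P)=\sup\ \frac12\int\log\frac{S_V+|(1+B)H|^2}{|H|^2}.$$
The supremum is over even $S_V\ge0$ and real $B\in\mathcal H^2(\mathbb D)$ with $B(0)=0$ and $\int(S_V+|BH|^2)\le P$. Replacing $H(z)$ by $H(-z)$ does not change it.

**Theorem 5.** Suppose $h_k=\int_{(-1,1)}t^{k-1}d\nu(t)$ for all $k\ge1$, where $\nu$ is a finite positive measure. Then $C(P)=-\log x$, where $x$ is the unique root in $(0,1)$ of
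$$Px^2=(1-x^2)H(-x)^2 .$$

Up to the substitution $z\to-z$, this covers all ARMA(1,1) noises. It also covers the fractionally integrated noises $H=(1-z)^{-d}$ with $-1<d<\frac12$, since
$$h_k=\frac{\sin\pi d}{\pi}\int_0^1t^{k+d-1}(1-t)^{-d}dt\qquad(k\ge1).$$
For these noises the equation is $Px^2=(1-x^2)(1+x\operatorname{sgn}d)^{-2d}$.

*Proof.* We have $H(z)=h_0+\int z(1-tz)^{-1}d\nu(t)$. This function is increasing on $(-1,1)$, and positive there because it has no zeros. So
$$\phi(x)=(1-x^2)H(-x)^2/x^2$$
decreases strictly from $\infty$ to $0$ on $(0,1)$.

*Upper bound.* Let $(S_V,B)$ be feasible. Let $U$ be the outer function with $|U|^2=S_V+|(1+B)H|^2$ and $U(0)>0$. Then $\theta=(1+B)H/U$ is real and bounded by $1$. The rate is $-\log x$, where $x=\theta(0)=h_0/U(0)$. We may assume $x<1$.

Since $BH=\theta U-H$ vanishes at $0$,
$$\frac{h_0}x-\langle H,\theta\rangle=\langle BH,\theta-x\rangle+\int(1-|\theta|^2)U .$$
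We have $(1-|\theta|^2)|U|^2=S_V$ and $\|\theta-x\|^2+\int(1-|\theta|^2)=1-x^2$. Cauchy–Schwarz therefore bounds the right side by $\sqrt{P(1-x^2)}$.

By the Schwarz lemma, $(\theta(t)-x)/t\le(1-x^2)/(1+xt)$ for $-1<t<1$. Hence
$$\langle H,\theta\rangle=h_0x+\int\frac{\theta(t)-x}t\,d\nu(t)\le h_0x+(1-x^2)\int\frac{d\nu(t)}{1+xt}.$$
Termwise integration is justified because the sequence $\int|t|^{k-1}d\nu$ is square summable.

It follows that $h_0/x-\langle H,\theta\rangle\ge(1-x^2)H(-x)/x$. The two bounds together give $\phi(x)\le P$, which is the required upper bound on the rate.

*Lower bound.* Suppose $\phi(x)<P$. The function
$$\Phi(z)=\frac{(1-x^2)H(-x)}{x}\cdot\frac z{1+xz}$$
satisfies $\Phi(0)=0$, $\Phi(-x)=-H(-x)$ and $\|\Phi\|^2=\phi(x)$. Beurling's theorem gives real polynomials $B_n$ with $B_n(0)=0$ and $B_nH\to\Phi$.

After rescaling by factors tending to $1$, we have $B_n(-x)=-1$. For large $n$ the pair $(0,B_n)$ is feasible. By Jensen's formula its rate is at least $-\log x$. ∎
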